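\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\ones}{\mathbf 1}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\Mh}{\widehat M}
\newcommand{\tO}{\widetilde O}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\MI}{\mathbf I}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rej}{\operatorname{rej}}
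\newcommand{\loss}{\operatorname{loss}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Var}{\operatorname{Var}}

\title{Distance Estimation with Polynomial Loss\\ for Distributions of Huge Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the huge object model, an algorithm samples very long strings from an
unknown distribution and pays for each symbol that it reads. A \emph{tester}
has to separate the distributions that have a property from those far from it.
An \emph{estimator} has to approximate the earth mover's distance to the
property.

Chakraborty, Fischer, Ghosh, Levi, Mishra and Sen proved that every testable
index-invariant property is estimable, with a triply exponential increase in
query complexity. We prove that a polynomial increase suffices, for every
string length and every finite alphabet. We also show that the increase can be
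cubic, up to logarithmic factors, and that the number of samples alone can
increase superpolynomially.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Property testing in the huge object model}

Distribution testing asks whether an unknown distribution has a given property,
on the evidence of a few independent samples. The classical model assumes that
each sample can be read in full. This is unrealistic when a sample is a genome
or a long record. Goldreich and Ron~\cite{GR} therefore introduced the
\emph{huge object model}, in which the samples are long strings and can only be
accessed through queries.

Let $\Sigma$ be a finite alphabet with $|\Sigma|\ge2$. For $x,y\in\Sigma^n$, let
$d(x,y)$ be the fraction of coordinates in which $x$ and $y$ differ. The
\emph{earth mover's distance} between distributions $\mu,\nu$ over $\Sigma^n$ is
\[
 d(\mu,\nu)=\min\E\,d(x,y),
\]
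where the minimum is over all couplings of $x\sim\mu$ and $y\sim\nu$. A
\emph{property} is a nonempty set $\cP$ of distributions over $\Sigma^n$, and
\[
 \dist(\mu,\cP)=\inf_{\nu\in\cP}d(\mu,\nu).
\]
We call $\mu$ \emph{$\varepsilon$-far} from $\cP$ if
$\dist(\mu,\cP)\ge\varepsilon$.

An algorithm knows $n$ and receives independent samples from $\mu$. Each query
reveals one chosen coordinate of one chosen sample, and queries may be adaptive.
An \emph{$\varepsilon$-tester} accepts members of $\cP$, and rejects
$\varepsilon$-far distributions, each with probability at least $2/3$. We write
$s$ for its number of samples and $q$ for its total number of queries. Samples
that are never queried need not be drawn, so we may assume $1\le s\le q$. A
sequence of properties, one for each $n$, is \emph{testable} if $q$ can be
bounded in terms of $\varepsilon$ alone.

For a permutation $\sigma$ of the coordinates, let $\mu\circ\sigma$ be the law of
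$x\circ\sigma$ with $x\sim\mu$. A property is \emph{index-invariant} if it is
closed under $\mu\mapsto\mu\circ\sigma$ for all $\sigma$. Chakraborty, Fischer,
Ghosh, Mishra and Sen~\cite{CFGMS23} introduced this class. It contains all
label-invariant properties, such as having small support~\cite{AFL}. It also
contains properties that depend on the geometry of the strings, such as being
clusterable or having a support of bounded VC-dimension.

\subsection{Distance estimation and known bounds}

An \emph{$\varepsilon$-estimator} for $\cP$ outputs, on every input $\mu$, a
number that is within $\varepsilon$ of $\dist(\mu,\cP)$ with probability at least
$2/3$. \emph{Estimability} is defined in the same way as testability. The
systematic study of this stronger task goes back to Parnas, Ron and
Rubinfeld~\cite{PRR}.

Some symmetry is needed to pass from testing to estimation. Fischer and
Fortnow~\cite{FF} found testable properties of single strings that are not
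estimable, and these enter the huge object model as properties of point masses.
For label-invariant properties in the classical sampling model, estimation costs
at most quadratically more than testing, up to logarithmic
factors~\cite{CFGMS22}. For properties of dense graphs, Fischer and
Newman~\cite{FN} gave a conversion with tower-type loss. Gishboliner, Kushnir and
Shapira~\cite{GKS} made the loss doubly exponential, and Carenini and
Seth~\cite{CS} recently made it polynomial. In the huge object model, the best
general result known to us is the following.

\begin{theorem}[Chakraborty--Fischer--Ghosh--Levi--Mishra--Sen~\cite{CFGLMS}]
\label{thm:old}
Every testable index-invariant property of distributions over binary strings is
estimable. For large $n$, accuracy $\varepsilon$ is attained with at most
\[
 \exp\Bigl(\exp\bigl(2^{q}\poly(s,q,1/\varepsilon)\bigr)\Bigr)
\]
queries, where $s$ and $q$ are the complexities of the tester at a proximity
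determined by $\varepsilon$.
\end{theorem}

Under this conversion, a tester making $\poly(1/\varepsilon)$ queries becomes an
estimator that is triply exponential in $\poly(1/\varepsilon)$. This leaves the
following question.

\begin{problem}[Testing versus estimation for huge objects]\label{prob}
Is there an absolute constant $c>0$ such that every index-invariant property
with a $q$-query $c\varepsilon$-tester has an $\varepsilon$-estimator making
$\poly(q,1/\varepsilon)$ queries?
\end{problem}

\subsection{Our main results}

We answer Problem~\ref{prob} affirmatively. The tester may be adaptive and may
have two-sided error, and nothing is assumed about $n$. The notation $\tO$ hides
a fixed power of $\log(2q/\varepsilon)$.

\begin{theorem}[Polynomial loss]\label{thm:main}
Let $\cP$ be an index-invariant property of distributions over $\Sigma^n$, and
let $\varepsilon\in(0,1)$. Suppose that $\cP$ has an $(\varepsilon/10)$-tester
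with $s$ samples and $q$ queries. Then $\cP$ has a non-adaptive
$\varepsilon$-estimator that draws $S$ samples and reads all of them at the same
$Q$ random coordinates, where
\[
 S=\tO\bigl(s^5q^4\varepsilon^{-8}\log^4|\Sigma|\bigr),\qquad
 Q=\tO\bigl(s^4q^5\varepsilon^{-8}\log^4|\Sigma|\bigr).
\]
\end{theorem}

Thus, over a fixed alphabet, testability and estimability with
$\poly(1/\varepsilon)$ queries are equivalent for index-invariant properties.

At a further polynomial cost, the estimator needs to know only the complexity of
the tester. Define the \emph{$m$-resampling} $\widehat\mu$ of $\mu$ as follows.
Draw $x_1,\dots,x_m$ from $\mu$, and choose a uniformly random set $F$ of
$\min\{m,n\}$ coordinates. Put $\varphi(j)=j$ for $j\in F$. For the other
coordinates $j$, choose $\varphi(j)\in F$ uniformly and independently. Then
$\widehat\mu$ is the empirical distribution of
$x_1\circ\varphi,\dots,x_m\circ\varphi$. It can be written down after at most
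$m^2$ queries.

\begin{corollary}\label{cor:resample}
In the setting of Theorem~\ref{thm:main}, every $m\ge20(S^2+Q^2)$ satisfies
\[
 \Pr\bigl[\,|\dist(\widehat\mu,\cP)-\dist(\mu,\cP)|\le\varepsilon\,\bigr]\ge\frac9{10}
 \qquad\text{for all }\mu.
\]
\end{corollary}

Hence an index-invariant property is testable with polynomially many queries
exactly when resampling at a polynomial size approximately preserves the
distance to it.

Our second theorem shows that the quadratic bound of~\cite{CFGMS22} does not
extend to this setting, even for binary strings.

\begin{theorem}[A cubic loss is necessary]\label{thm:lower}
For every sufficiently large even $n$ and every integer $1\le K\le n^2$, there is
an index-invariant property of distributions over $\{0,1\}^n$ for which the
following hold.
\begin{enumerate}[label=(\alph*)]
\item For every $\varepsilon\in(0,1)$, there is an $\varepsilon$-tester with
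$O\bigl((\sqrt K+\log^2n)/\varepsilon^2\bigr)$ samples and
$O(n\log^2n/\varepsilon^2)$ queries.
\item Every $(1/2000)$-estimator uses $\Omega(Kn)$ samples, even if it may read
them in full.
\end{enumerate}
\end{theorem}

Fix $\varepsilon$. For $K=n^2$, testing takes $O(n\log^2n)$ queries and
estimation takes $\Omega(n^3)$. For $K=1$, testing takes $O(\log^2n)$ samples and
estimation takes $\Omega(n)$. So the number of samples in
Theorem~\ref{thm:main} cannot be bounded by a polynomial in $s$ and
$1/\varepsilon$ alone. We do not determine the optimal exponent of the loss in
query complexity. Our two theorems place it between $3$ and $18$.

\section{Main ideas and comparison with previous approaches}\label{sec:overview}

\subsection{Previous approaches: regularity and short labels}

The proof of Theorem~\ref{thm:old} adapts the regularity method of Fischer and
Newman. It summarizes the input by a bounded amount of statistical data, learns
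this summary, and searches for a nearby summary that the tester would accept.
Such summaries are large, and the bound inherits their size.

Carenini and Seth~\cite{CS} avoid learning a summary of a graph. They minimize
the edit cost plus twice the rejection probability of the tester. They then show,
by boosting, that a nearly optimal repair can be decoded from short vertex labels,
which record adjacencies to a few \emph{anchor} vertices. The best labeling is
the optimum of a dense constraint satisfaction problem, which they estimate using
the subsampling theorem of~\cite{BCCFM}. Both the penalty and the description by
anchor labels are central to our proof, and we take them from~\cite{CS}.

A distribution over strings can be viewed as a matrix with one row for each
string in its support, but it differs from a graph in two ways. First, the rows
have unknown weights, and there may be exponentially many of them. Second, a
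repair may split one string into many, while it cannot split a coordinate. The
argument must therefore treat the two sides differently, with no assumption on
their relative size.

\subsection{Our approach}

\paragraph{Penalizing rejection.}
By index invariance, the tester may be assumed to inspect a random $k\times\ell$
block, formed by $k$ samples and $\ell$ random coordinates. Let $\rej(\nu)$ be its
rejection probability on $\nu$. The quantity
\[
 M(\mu)=\min_\nu\bigl\{d(\mu,\nu)+2\rej(\nu)\bigr\}
\]
approximates $\dist(\mu,\cP)$. Our estimator reads a random $S\times Q$ matrix and
solves the same minimization problem on that matrix. A repair of $\mu$ restricts
to a repair of the sample, so the sampled optimum is at most $M(\mu)$ on average.
The difficulty is that an optimal repair $Y$ of the sample might overfit.

\paragraph{Extracting labels from a repaired sample.}
We choose some anchor rows and anchor columns of $Y$. Each remaining row is
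labeled by its entries in the anchor columns, and each remaining column by its
entries in the anchor rows. An entropy argument shows that, given these labels,
the entries of a $k\times\ell$ block are nearly independent. After conditioning
on the labels of some further rows and columns, the labels of the block are
nearly independent as well. The number of entries revealed is polynomial in $k$
and $\ell$ and does not grow with the sample. In a sufficiently large sample,
these entries therefore say almost nothing about which strings and coordinates
form the block.

\paragraph{Extending the repair.}
The conditional distributions just obtained give rules for labeling \emph{any}
string and \emph{any} coordinate, and for decoding a symbol from two labels. We
draw the label of each coordinate once, and the label of a string afresh each
time it is sampled. This produces a repair of $\mu$ itself, with nearly the same
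objective value as $Y$.

The entropy argument replaces both the boosting step and the subsampling theorem
used in~\cite{CS}. Conditioning on a few variables to remove correlations is a
known device, called pinning or correlation rounding~\cite{Montanari,BRS,RT}.
Blanc and Valiant~\cite{BV} use it to convert modifications of a sample into
modifications of the underlying distribution. Their bound depends on the
logarithm of the number of possible replacements for a sample, which here is
$n\log|\Sigma|$. Labeling rows and columns together removes this dependence on
$n$. The resulting statement is a finite form of the Aldous--Hoover
representation~\cite{Aldous,Hoover}, in which the laws of the rows and columns
are prescribed.

\section{Preliminaries}\label{sec:prelim}

Write $[m]=\{1,\dots,m\}$. For tuples of indices $I$ and $J$, we write $u_I$ for
a subtuple of $u$ and $Y_{I,J}$ for a submatrix of $Y$. All random variables in
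entropy expressions take finitely many values. Entropy $H$ and mutual information
$\MI$ are measured in nats, and $L=\lceil\ln|\Sigma|\rceil$ bounds the entropy of
one symbol. A conditional law is chosen arbitrarily when its condition has
probability zero. We use the chain rule, and Pinsker's inequality
$2\TV^2\le D_{\mathrm{KL}}$, as in~\cite{CT}. Applying the same randomized map to
two random variables cannot increase their total variation distance $\TV$.

We begin with a normal form for testers. The removal of adaptivity is
standard~\cite{GT,CFGMS23}. We additionally make the sampled coordinates
independent, with the tester ignoring repetitions. This allows us to handle short
and long strings together.

\begin{proposition}\label{prop:normal}
Let $\tau\in(0,1/10)$, and let $\cP$ be index-invariant with a $\tau$-tester using
$s$ samples and $q$ queries. There are positive integers $k=O(s\log(1/\tau))$ and
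$\ell=O(q\log(1/\tau)\log(q/\tau))$, and a function
$f:[n]^\ell\times\Sigma^{k\times\ell}\to[0,1]$, with the following properties.
\begin{enumerate}[label=(N\arabic*)]
\item The value $f(v,Y)$ depends only on which entries of $v$ are equal, and on
those columns $j$ of $Y$ for which $v_j\notin\{v_1,\dots,v_{j-1}\}$.
\item Put $\rej(\nu)=\E f\bigl(v,(y_i(v_j))_{i,j}\bigr)$, where
$y_1,\dots,y_k\sim\nu$ and the uniform coordinates $v_1,\dots,v_\ell$ are all
independent. Then $\rej(\nu)\le\tau$ if $\nu\in\cP$, and $\rej(\nu)\ge2/3$ if $\nu$
is $\tau$-far from $\cP$.
\end{enumerate}
\end{proposition}

\begin{proof}
We amplify the tester and then hide the order of the coordinates from it. A
majority vote gives a tester with error at most $\tau/2$ that uses
$k=O(s\log(1/\tau))$ samples. It touches at most $q'$ distinct coordinates, where
$1\le q'\le n$ and $q'=O(q\log(1/\tau))$. Run it on $\nu\circ\sigma$ for a uniformly
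random permutation $\sigma$. By invariance, its guarantees are unchanged.

Whenever this tester asks for a new coordinate, the true coordinate being read is
uniform among those not yet used. We may therefore take the $i$th new coordinate
to be the $i$th distinct value in an independent uniform sequence
$v_1,v_2,\dots$. Let $f$ be the rejection probability of this simulation, with
$f=0$ if $v_1,\dots,v_\ell$ contain fewer than $q'$ distinct values. Then (N1)
holds.

Since $(n-i)/n\ge(q'-i)/q'$, collecting $q'$ distinct values is stochastically no
slower than collecting all of $q'$ coupons. For
$\ell=\lceil q'\ln(2q'/\tau)\rceil$, it fails with probability at most
$q'e^{-\ell/q'}\le\tau/2$. This gives (N2).
\end{proof}

The next fact measures the effect of redrawing several variables independently,
each using only part of the available information.

\begin{fact}\label{fact:redraw}
Let $W$ and $\xi=(\xi_1,\dots,\xi_m)$ be random variables, and let each $W_i$ be a
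function of $W$. Given $W$, draw $\xi'_1,\dots,\xi'_m$ independently, with $\xi'_i$
following the conditional law of $\xi_i$ given $W_i$. Then
\[
 2\TV\bigl((W,\xi),(W,\xi')\bigr)^2
 \le\sum_{i=1}^m\Bigl[H(\xi_i\mid W_i)-H\bigl(\xi_i\mid W,(\xi_j)_{j\ne i}\bigr)\Bigr].
\]
\end{fact}

\begin{proof}
The relative entropy of $(W,\xi)$ with respect to $(W,\xi')$ equals
$\sum_iH(\xi_i\mid W_i)-H(\xi\mid W)$. By the chain rule, and since conditioning
does not increase entropy,
$H(\xi\mid W)\ge\sum_iH(\xi_i\mid W,(\xi_j)_{j\ne i})$. Apply Pinsker's inequality.
\end{proof}

We will make this bound small by choosing the number of anchors well. The choice
rests on the observation that a bounded function cannot drop quickly everywhere.

\begin{fact}\label{fact:average}
Let $A,B,k,\ell$ be positive integers, and let
$\Phi:\{0,\dots,A+k-1\}\times\{0,\dots,B+\ell-1\}\to[0,G]$. There are $0\le a<A$
and $0\le b<B$ such that
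\[
 \Phi(a,b)-\Phi(a+k,b+\ell)\le G\,(k/A+\ell/B).
\]
\end{fact}

\begin{proof}
For fixed $b$, telescoping gives
\[
 \sum_{a<A}\bigl(\Phi(a,b)-\Phi(a+k,b)\bigr)
 =\sum_{i<k}\bigl(\Phi(i,b)-\Phi(A+i,b)\bigr)\le kG.
\]
Likewise, $\sum_{b<B}\bigl(\Phi(a+k,b)-\Phi(a+k,b+\ell)\bigr)\le\ell G$ for fixed
$a$. Hence the claimed inequality holds on average over $(a,b)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The penalty and repairs described by labels}

Fix $\cP,\tau,k,\ell,f$ as in Proposition~\ref{prop:normal}, and fix an input
$\mu$. Recall that $M(\mu)=\min_\nu\{d(\mu,\nu)+2\rej(\nu)\}$. The minimum exists by
compactness. The first lemma is the penalty argument of~\cite{CS}, applied to the
earth mover's distance.

\begin{lemma}\label{lem:penalty}
We have $\dist(\mu,\cP)-\tau\le M(\mu)\le\dist(\mu,\cP)+2\tau$.
\end{lemma}

\begin{proof}
Every $\nu\in\cP$ has objective value at most $d(\mu,\nu)+2\tau$, which gives the
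upper bound. Now let $\nu$ be arbitrary. If $\nu$ is $\tau$-far from $\cP$, its
penalty is at least $4/3>\dist(\mu,\cP)$. Otherwise, the triangle inequality gives
$d(\mu,\nu)\ge\dist(\mu,\cP)-\tau$.
\end{proof}

Both terms of the objective can be read from a single block. A \emph{block} is a
triple $(u,v,Y)$ consisting of strings $u_1,\dots,u_k\in\Sigma^n$, coordinates
$v_1,\dots,v_\ell\in[n]$, and a matrix $Y\in\Sigma^{k\times\ell}$. We regard
$Y_{ij}$ as the repaired value of $u_i(v_j)$. Define
\[
 \loss(u,v,Y)=\ones[u_1(v_1)\ne Y_{11}]+2f(v,Y)\in[0,3].
\]
The following definition describes the repairs that we will extract from a sample.

\begin{definition}[Scheme]
A \emph{scheme} consists of two finite label sets and three rules. The \emph{row
rule} $\sR(\cdot\mid x)$ is a distribution on row labels for each $x\in\Sigma^n$.
The \emph{column rule} $\sC(\cdot\mid j)$ is a distribution on column labels for
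each $j\in[n]$. The \emph{decoder} $\sD(\cdot\mid x,\alpha,j,\beta)$ is a
distribution on $\Sigma$ for each string $x$, row label $\alpha$, coordinate $j$
and column label $\beta$.

The scheme \emph{generates} a random block in three stages, with independent
choices within each stage. First draw $u_i\sim\mu$ and uniform $v_j\in[n]$. Next
draw $\alpha_i\sim\sR(\cdot\mid u_i)$ and $\beta_j\sim\sC(\cdot\mid v_j)$. Finally
draw $Y_{ij}\sim\sD(\cdot\mid u_i,\alpha_i,v_j,\beta_j)$.
\end{definition}

A generated block may give different labels to two occurrences of the same
coordinate, which no actual repair can do. Property (N1) makes this harmless.

\begin{lemma}[Rounding]\label{lem:round}
The block generated by any scheme has expected loss at least $M(\mu)$.
\end{lemma}

\begin{proof}
We fix the labels of the coordinates and leave the other choices random. For each
$j\in[n]$, independently draw $\beta(j)\sim\sC(\cdot\mid j)$. Given $\beta$, define a
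random pair $(x,y)$ as follows. Draw $x\sim\mu$ and $\alpha\sim\sR(\cdot\mid x)$.
Then draw $y(j)\sim\sD(\cdot\mid x,\alpha,j,\beta(j))$ independently for $j\in[n]$.
Let $\nu_\beta$ be the law of $y$.

The pair $(x,y)$ is a coupling of $\mu$ and $\nu_\beta$. Averaging over $\beta$ and
over a uniform coordinate gives
\[
 \E_\beta\,d(\mu,\nu_\beta)\le\Pr[u_1(v_1)\ne Y_{11}],
\]
where $(u,v,Y)$ is the generated block.

Next, fix $v$ and keep only the first occurrence of each coordinate. These
coordinates are distinct, so their labels $\beta(v_j)$ are independent. After
averaging over $\beta$, the restrictions of $k$ independent samples of $\nu_\beta$
to these coordinates therefore have the same joint law as the corresponding
columns of $Y$. By (N1), $\E_\beta\rej(\nu_\beta)=\E f(v,Y)$. Consequently,
\[
 M(\mu)\le\E_\beta\bigl[d(\mu,\nu_\beta)+2\rej(\nu_\beta)\bigr]\le\E\loss(u,v,Y).
 \qedhere
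\]
\end{proof}

\subsection{Anchors and the lifting lemma}

Let $u_1,\dots,u_S\sim\mu$ and uniform $v_1,\dots,v_Q\in[n]$ be independent. We
call them the \emph{names} of the rows and columns. Let $Y\in\Sigma^{S\times Q}$ be
a random matrix, which may depend on all the names. We say that $(u,v,Y)$ is
\emph{exchangeable} if its law is unchanged by permuting the rows together with
their names, and also by permuting the columns together with their names. In that
case, all blocks $(u_I,v_J,Y_{I,J})$ have the same law, where $I$ lists $k$ distinct
rows and $J$ lists $\ell$ distinct columns.

The next lemma is the main step. However $Y$ was chosen, its blocks could almost
have been generated by a scheme selected independently of their names.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\eta\in(0,1)$, and put
\[
 t=\lceil8\eta^{-2}\rceil,\qquad T=5t^4(k\ell L)^4,\qquad S=2kT,\qquad Q=2\ell T.
\]
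If $(u,v,Y)$ is exchangeable, then the law of $(u_{[k]},v_{[\ell]},Y_{[k],[\ell]})$
is within total variation distance $\eta$ of a mixture of laws of blocks generated
by schemes.
\end{lemma}

\begin{proof}
We redraw first the entries of a block, then its labels, and then its names. Set
\[
 A=tk^2\ell L,\quad B=tk\ell^2L,\quad G=L(kB+\ell A)=2t(k\ell L)^2,\quad
 A'=tkG,\quad B'=t\ell G.
\]
We have $A+A'\le kT$ and $B+B'\le\ell T$, so all rows and columns used below exist.

\medskip\noindent\emph{Step 1: the entries.}
Consider a submatrix of $Y$ with $a+1$ rows and $b+1$ columns. Let
$\Phi(a,b)\in[0,L]$ be the entropy of one of its entries, conditioned on its other
entries and on the names of all its rows and columns. By exchangeability, this
does not depend on the chosen submatrix or entry. Conditioning does not increase
entropy, so $\Phi$ is nonincreasing in each variable. By Fact~\ref{fact:average},
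we may fix $a<A$ and $b<B$ with
\begin{equation}\label{eq:Phi}
 k\ell\bigl(\Phi(a,b)-\Phi(a+k,b+\ell)\bigr)\le k\ell L\,(k/A+\ell/B)=2/t.
\end{equation}

The first $a$ rows and $b$ columns are the anchors.\ Put
\[
 Z_0=\bigl(u_{[a]},v_{[b]},Y_{[a],[b]}\bigr),\qquad
 \alpha_i=Y_{i,[b]}\quad(i>a),\qquad \beta_j=Y_{[a],j}\quad(j>b).
\]
Let $\sD_{Z_0}(\cdot\mid u_i,\alpha_i,v_j,\beta_j)$ be the conditional law of $Y_{ij}$
given $(Z_0,u_i,\alpha_i,v_j,\beta_j)$. This rule is the same for all $i>a$ and
$j>b$, and its conditional entropy is $\Phi(a,b)$.

Let $I$ be any $k$ rows beyond $a$, and $J$ any $\ell$ columns beyond $b$. Apply
Fact~\ref{fact:redraw} to the entries of $Y_{I,J}$, with
$W=(Z_0,u_I,\alpha_I,v_J,\beta_J)$. Given $W$ and the other entries of $Y_{I,J}$,
each entry has entropy
\[
 \Phi(a+k-1,b+\ell-1)\ge\Phi(a+k,b+\ell).
\]
By~\eqref{eq:Phi}, redrawing the entries independently using $\sD_{Z_0}$ changes the
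law of $(W,Y_{I,J})$ by at most $\sqrt{1/t}$.

\medskip\noindent\emph{Step 2: the labels.}
For $a',b'\ge0$, let $Z_{a',b'}$ consist of $Z_0$, the pairs $(u_i,\alpha_i)$ with
$a<i\le a+a'$, and the pairs $(v_j,\beta_j)$ with $b<j\le b+b'$. For $i>a+a'$ and
$j>b+b'$, define
\[
 \Psi_1(a',b')=H(\alpha_i\mid Z_{a',b'},u_i),\qquad
 \Psi_2(a',b')=H(\beta_j\mid Z_{a',b'},v_j).
\]
Permuting the non-anchor rows permutes the pairs $(u_i,\alpha_i)$ and fixes $Z_0$
and every $(v_j,\beta_j)$. The analogous statement holds for columns. Thus $\Psi_1$
and $\Psi_2$ do not depend on $i$ or $j$, and both are nonincreasing in each
variable. The function $\Psi=k\Psi_1+\ell\Psi_2$ takes values in $[0,G]$. By
Fact~\ref{fact:average}, we may fix $a'<A'$ and $b'<B'$ with
\begin{equation}\label{eq:Psi}
 \Psi(a',b')-\Psi(a'+k,b'+\ell)\le G\,(k/A'+\ell/B')=2/t.
\end{equation}

Write $Z=Z_{a',b'}$. From now on, take $I$ beyond $a+a'$ and $J$ beyond $b+b'$. Let
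$\sR_Z(\cdot\mid u_i)$ be the conditional law of $\alpha_i$ given $(Z,u_i)$, and let
$\sC_Z(\cdot\mid v_j)$ be the conditional law of $\beta_j$ given $(Z,v_j)$.

Apply Fact~\ref{fact:redraw} to the $k+\ell$ labels $\alpha_I,\beta_J$, now with
$W=(Z,u_I,v_J)$. Given $W$ and the other labels, a row label has entropy
$\Psi_1(a'+k-1,b'+\ell)$, and a column label has entropy $\Psi_2(a'+k,b'+\ell-1)$.
These $k+\ell$ entropies sum to at least $\Psi(a'+k,b'+\ell)$. By~\eqref{eq:Psi},
redrawing the labels independently using $\sR_Z$ and $\sC_Z$ changes the law of
$(W,\alpha_I,\beta_J)$ by at most $\sqrt{1/t}$.

\medskip\noindent\emph{Step 3: the names.}
Write $Z=(Z^{\mathrm{nam}},Z^{\mathrm{ent}})$, where $Z^{\mathrm{nam}}$ lists the names
of the first $a+a'$ rows and $b+b'$ columns, and $Z^{\mathrm{ent}}$ lists the
$ab+a'b+ab'$ revealed entries of $Y$. Then
\[
 H(Z^{\mathrm{ent}})\le L(AB+A'B+AB')\le5t^3(k\ell L)^4=T/t.
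\]
Among the remaining rows, choose $T$ disjoint $k$-tuples $I_1,\dots,I_T$. Among the
remaining columns, choose $T$ disjoint $\ell$-tuples $J_1,\dots,J_T$. The variables
$N_p=(u_{I_p},v_{J_p})$ and $Z^{\mathrm{nam}}$ are mutually independent.
Exchangeability and the chain rule give
\[
 T\cdot\MI(u_I,v_J;Z)=\sum_{p=1}^T\MI(N_p;Z)\le\MI(N_1,\dots,N_T;Z)
 =\MI(N_1,\dots,N_T;Z^{\mathrm{ent}}\mid Z^{\mathrm{nam}})\le T/t.
\]
By Pinsker's inequality, redrawing $(u_I,v_J)$ independently of $Z$ changes the law
of $(Z,u_I,v_J)$ by at most $\sqrt{1/(2t)}$.

\medskip\noindent\emph{Combining the steps.}
Start with the true block. First redraw its entries using $\sD_{Z_0}$. Next redraw
its labels as well, before generating the entries. Finally redraw its names, before
generating the labels and entries. At each change, the later stages are the same
randomized map in both experiments. The law of the block therefore moves by at most
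\[
 \sqrt{1/t}+\sqrt{1/t}+\sqrt{1/(2t)}\le\sqrt{8/t}\le\eta.
\]
The last experiment draws $Z$ and then generates a block from the scheme
$(\sR_Z,\sC_Z,\sD_{Z_0})$.
\end{proof}

\subsection{Estimating the distance from a sample}

We apply the lifting lemma to an optimal repair of the sample. The algorithm only
finds the value of this repair, and the labels appear only in the analysis.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=\eta=\varepsilon/10$. Take $k,\ell,f$ from Proposition~\ref{prop:normal},
and take $t,T,S,Q$ from Lemma~\ref{lem:lift}. Then
$S=O(k^5\ell^4L^4\varepsilon^{-8})$ and $Q=O(k^4\ell^5L^4\varepsilon^{-8})$, which are
the stated bounds.

\paragraph{The algorithm.}
\begin{enumerate}[label=\arabic*.]
\item Draw samples $u_1,\dots,u_S$ and independent uniform coordinates
$v_1,\dots,v_Q$. Query every $u_i(v_j)$.
\item By exhaustive search, compute and output
\[
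 \Mh=\min_{Y\in\Sigma^{S\times Q}}\ \E_{I,J}\,\loss(u_I,v_J,Y_{I,J}).
\]
Here $I$ is a uniform ordered $k$-tuple of distinct rows, and $J$ is an independent
uniform ordered $\ell$-tuple of distinct columns.
\end{enumerate}
By (N1), the output depends only on the queried symbols and on which of the $v_j$
are equal.

\paragraph{The mean.}
Let $\nu$ attain $M(\mu)$. Draw $(u_i,y_i)$ independently from an optimal coupling of
$\mu$ and $\nu$, and set $Y_{ij}=y_i(v_j)$. Each block of this matrix has expected
loss $d(\mu,\nu)+2\rej(\nu)$. Hence $\E\Mh\le M(\mu)$.

For the other direction, choose $Y$ uniformly among the minimizers in Step~2 of the
algorithm. Permuting the samples or the coordinates permutes the minimizers in the
same way, so $(u,v,Y)$ is exchangeable. In particular,
\[
 \E\Mh=\E\loss\bigl(u_{[k]},v_{[\ell]},Y_{[k],[\ell]}\bigr).
\]
The loss lies in $[0,3]$, so Lemmas~\ref{lem:lift} and~\ref{lem:round} give
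$\E\Mh\ge M(\mu)-3\eta$. Together with Lemma~\ref{lem:penalty}, this yields
\[
 |\E\Mh-\dist(\mu,\cP)|\le\max\{\tau+3\eta,\,2\tau\}=2\varepsilon/5.
\]

\paragraph{Concentration.}
Fix any matrix $Y$. Changing one $u_i$ alters its average loss by at most $1/S$, and
changing one $v_j$ alters it by at most $3\ell/Q$. The same bounds hold for the
minimum $\Mh$. A function of independent variables with such bounded differences
$c_i$ has variance at most $\frac14\sum c_i^2$; see~\cite[Corollary~3.2]{BLM}. Thus
\[
 \Var(\Mh)\le\frac14\Bigl(\frac1S+\frac{9\ell^2}Q\Bigr)\le\frac{5\ell}{4T}\le\frac1{4t^4}.
\]
By Chebyshev's inequality,
$\Pr[|\Mh-\E\Mh|>\eta]\le1/(4t^4\eta^2)<1/100$. We conclude that, for every $\mu$,
\begin{equation}\label{eq:final}
 \Pr\bigl[\,|\Mh-\dist(\mu,\cP)|\le\varepsilon/2\,\bigr]\ge\frac{99}{100}.\qedhere
\end{equation}
\end{proof}

The corollary follows because this estimator is correct on both $\mu$ and
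$\widehat\mu$, and can hardly tell them apart.

\begin{proof}[Proof of Corollary~\ref{cor:resample}]
Draw $\widehat\mu$ and run the estimator on it. Its $S$ samples come from distinct
indices in $[m]$, except with probability at most $S^2/(2m)$. Conditioned on this
event, the underlying strings $x_i$ are independent samples of $\mu$. If $n\le m$,
then $\varphi$ is the identity, so the output has the same conditional law as in a
run on $\mu$.

Suppose that $n>m$. Two sampled coordinates have the same image under $\varphi$ with
probability at most $1/n+1/m\le2/m$. Hence $\varphi(v_1),\dots,\varphi(v_Q)$ are
distinct, except with probability at most $Q^2/m$. By symmetry, they then form a
uniform tuple of distinct coordinates, and the $v_j$ are distinct too. Conditioned
on both events, the output has the same law as in a run on $\mu$ conditioned on
distinct coordinates. The latter condition fails with probability at most
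$Q^2/(2m)$.

In both cases, the two outputs are within total variation distance
$(S^2+3Q^2)/(2m)\le3/40$. Apply~\eqref{eq:final} to $\mu$ and to each realization of
$\widehat\mu$. With probability at least $1-2/100-3/40>9/10$, the output on
$\widehat\mu$ is within $\varepsilon/2$ of both $\dist(\mu,\cP)$ and
$\dist(\widehat\mu,\cP)$.
\end{proof}

\subsection{A cubic lower bound}

We construct a property whose members contain $K$ certificates, each of
$\Theta(n)$ bits. A tester checks them using birthday collisions. An estimator must
also handle inputs from which the certificates are missing. Separating the two tasks
by removing a proof is the idea of Fischer and Fortnow~\cite{FF}, and the hardness
comes from codes of large dual distance, as in~\cite{BHR}. A few reference strings
reveal the order of the coordinates; a similar device appears in~\cite{CFGMS23}.

Throughout, $n$ is even and sufficiently large, and $1\le K\le n^2$. Put
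\[
 g=\lceil4\log_2n\rceil,\qquad h=2\lceil3\log_2n\rceil,\qquad r=(n-h)/2.
\]
The first $h$ bits of a string are its \emph{header}. A word is \emph{balanced} if
half of its bits are ones. By the Gilbert--Varshamov bound, there is a linear code
$\cC\subseteq\{0,1\}^r$ of dimension $\lfloor r/2\rfloor$ and dual distance greater
than $r/20$. Any set of at most $r/20$ coordinates of a uniform codeword is then
uniformly distributed.

There are three kinds of \emph{valid} strings.
\begin{itemize}
\item The \emph{references} $\rho_1,\dots,\rho_g$, where $\rho_a$ has weight $n/2+a$.
We require the $n$ vectors $(\rho_1(j),\dots,\rho_g(j))$ to be distinct. A random
choice works, since two given coordinates agree in every reference with probability
at most $(3/5)^g=o(n^{-2})$.
\item The \emph{certificates} $y_{i,c}=e_i\,c\,\bar c$, for $i\in[K]$ and $c\in\cC$,
where $\bar c$ is the complement of $c$.
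\item The \emph{data strings} $x_{i,j,b}$, for $i\in[K]$, $j\in[r]$ and $b\in\{0,1\}$.
Each consists of the header $e'_i$ followed by a balanced word of length $2r$.
\end{itemize}
Here $e_1,\dots,e_K,e'_1,\dots,e'_K$ are distinct balanced headers, none of which
is the header of a reference. They exist because $2^{h/2}\ge n^3\ge2K+g$. All
certificates and data strings have weight $n/2$.

The next lemma chooses the data strings so that permuting the coordinates cannot
disguise many of them as other data strings.

\begin{lemma}\label{lem:rigid}
The data strings can be chosen so that the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item Any two of them are at distance greater than $1/5$.
\item For every permutation $\sigma$, fewer than $6g$ data strings $x$ satisfy
$d(x,x'\circ\sigma)\le1/10$ for some data string $x'\ne x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the balanced words independently and uniformly. There are at most $n^3$ data
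strings. Each lies within distance $1/5$ of any fixed string with probability at most
$2^{0.73n}/\binom{2r}r\le2^{-n/4}$. Thus (R1) holds with probability $1-o(1)$.

For a permutation $\sigma$, draw an arc from $x$ to $x'\ne x$ when
$d(x,x'\circ\sigma)\le1/10$. The probability that some $\sigma$ has $2g$
vertex-disjoint arcs is at most $n!\,n^{12g}\,2^{-gn/2}=o(1)$. Under (R1), all
in-degrees and out-degrees are at most one. The arcs then form disjoint paths and
cycles, so any $6g$ of them contain $2g$ disjoint ones. This proves (R2).
\end{proof}

Let $\cP_0$ consist of the distributions $\nu$ for which there are
$c_1,\dots,c_K\in\cC$ such that, for all $a\in[g]$ and $i\in[K]$,
\[
 \nu(\rho_a)=\frac1{4g},\qquad \nu(y_{i,c_i})=\frac1{4K},\qquad
 \nu\bigl(\{x_{i,j,c_i(j)}:j\in[r]\}\bigr)=\frac1{2K}.
\]
These masses sum to one. Let $\cP$ be the closure of $\cP_0$ under permutations of
the coordinates.

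The tester uses one external result. Identity to a known distribution on $D$ points
can be tested against $\ell_1$-distance $\gamma$, with any constant error
probability, using $O(\sqrt D/\gamma^2)$ samples~\cite{VV}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
The tester recovers the order of the coordinates, checks the prescribed masses, and
looks for contradictions. Put $\gamma=\varepsilon/24$ and $p=\lceil\sqrt K\rceil$. Say
that $y_{i,c}$ \emph{conflicts} with each $y_{i,c'}$ with $c'\ne c$, and with each
$x_{i,j,b}$ with $b\ne c(j)$. Every step uses fresh samples, with constants chosen
to make its error probability at most $1/20$.

\paragraph{The tester.}
\begin{enumerate}[label=\arabic*.]
\item Read $O(g\log g)$ samples in full. For each $a\in[g]$, take the first one of
weight $n/2+a$. Reject unless these exist and equal
$\rho_1\circ\sigma,\dots,\rho_g\circ\sigma$ for some $\sigma$. This permutation is
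unique. Undo it in all later samples, and call the resulting distribution $\nu$.
\item Read $O(g/\gamma^2)$ samples in full. Estimate the left side of
\begin{equation}\label{eq:refs}
 \nu(\text{invalid strings})+\sum_{a=1}^g\Bigl|\nu(\rho_a)-\frac1{4g}\Bigr|\le\gamma
\end{equation}
to within $\gamma/2$, and reject if the estimate exceeds $\gamma/2$.
\item Read the headers of $O(\sqrt K/\gamma^2)$ samples, merging all headers other
than the $e_i$ and $e'_i$ into one outcome. Test identity, at $\ell_1$-distance
$\gamma$, to the law giving mass $1/(4K)$ to each $e_i$ and $1/(2K)$ to each $e'_i$.
\item Perform $R=O(1/\gamma)$ rounds. In each, read the headers of two lists of $p$
samples. A \emph{collision} is a pair consisting of a sample in the first list with
some header $e_i$ and a sample in the second list with header $e_i$ or $e'_i$. Reject
if there are more than $20R$ collisions in total. Otherwise, read the colliding
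samples in full, and reject if some pair conflicts.
\end{enumerate}
The tester uses $O((\sqrt K+\log^2n)/\varepsilon^2)$ samples. Since $\sqrt K\le n$, it
makes $O(n\log^2n/\varepsilon^2)$ queries.

\paragraph{Completeness.}
On a member of $\cP$, Step~1 finds the right permutation except with probability
$1/20$. Then $\nu\in\cP_0$, so no conflicts occur. The expected number of collisions
in a round is $3p^2/(16K)\le3/4$. By Markov's inequality and a union bound, the tester
accepts with probability at least $4/5$.

\paragraph{Soundness.}
Suppose that the input is $\varepsilon$-far from $\cP$ and passes Step~1. Since
$d\le\TV$, the distribution $\nu$ has total variation distance at least $\varepsilon$
from $\cP_0$. We may assume that~\eqref{eq:refs} holds and that the header law is
within $\gamma$ of its target. Otherwise, Step~2 or Step~3 rejects with probability
at least $19/20$.

Let $\cY_i$ and $\cX_i$ be the sets of certificates and data strings with first
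index $i$. Define a measure $\nu'\le\nu$ by scaling $\nu$ on each $\cY_i$ to total mass
$\min\{\nu(\cY_i),1/(4K)\}$, and on each $\cX_i$ to total mass
$\min\{\nu(\cX_i),1/(2K)\}$. Set $\nu'=0$ elsewhere. By our two assumptions, $\nu'$ has
total mass at least $3/4-2\gamma$. Put
\[
 \kappa=\sum_{i=1}^K\kappa_i,\qquad
 \kappa_i=\sum_{y\in\cY_i}\ \sum_{z:\ y\text{ conflicts with }z}\nu'(y)\nu'(z).
\]

We claim that $\kappa>\gamma/K$. Suppose not. At most $16\gamma K$ indices $i$ have
$\nu'(\cY_i)<1/(8K)$. Delete $\cY_i\cup\cX_i$ for these indices, losing mass at most
$12\gamma$. For every other $i$, averaging gives a certificate $y_{i,c_i}$ whose
conflicting strings have $\nu'$-mass at most $8K\kappa_i$. Delete those strings,
losing at most $8\gamma$ in total. Finally, put mass $\min\{\nu(\rho_a),1/(4g)\}$ on
each reference. The resulting measure has total mass at least $1-23\gamma$. It is
dominated by $\nu$ and by some member of $\cP_0$. This contradicts
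$23\gamma<\varepsilon$, and proves the claim.

Now consider one round of Step~4. For the analysis, keep each sample $z$ independently
with probability $\nu'(z)/\nu(z)$. Let $N$ count the collisions in which both samples
are kept and the first conflicts with the second. Then $\E N=p^2\kappa>\gamma$. Each
$\cY_i\cup\cX_i$ has $\nu'$-mass at most $1/K$, and $\kappa\le1/K$. Splitting pairs of
collisions according to the samples they share, and using $p\le2\sqrt K$, gives
\[
 \E N^2\le p^2\kappa+2p^3\kappa/K+p^4\kappa^2\le9\,\E N.
\]
Thus $\Pr[N>0]\ge(\E N)^2/\E N^2\ge\gamma/9$, and $O(1/\gamma)$ rounds lead to rejection
with probability at least $19/20$.
\end{proof}

It remains to show that the distance is hard to estimate once the certificates and
references have been replaced by a blank string.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
For $w=(w_1,\dots,w_K)\in(\{0,1\}^r)^K$, let $\mu_w$ give mass $1/2$ to the zero string
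and mass $1/(2Kr)$ to each $x_{i,j,w_i(j)}$. We compare two random inputs. In the
first, the $w_i$ are independent uniform codewords. In the second, they are
independent uniform words.

\paragraph{The distances differ.}
In the first case, move the mass of the zero string to the references and to the
certificates $y_{i,w_i}$. This produces a member of $\cP_0$, so
$\dist(\mu_w,\cP)\le1/4+g/(2n)$.

In the second case, each $w_i$ is within Hamming distance $r/20$ of $\cC$ with
probability at most $2^{r/2}\,2^{0.29r}\,2^{-r}\le2^{-r/5}$. With probability $1-o(1)$,
this happens for no $i$. Assume so, and consider any $\nu_0\in\cP_0$ and any
permutation $\sigma$. At least $Kr/20$ data strings in the support of $\mu_w$ are
outside the support of $\nu_0$.

By (R2), fewer than $6g$ of these are within $1/10$ of a permuted data string in the
support of $\nu_0\circ\sigma$. That support has $K+g$ other strings, and by (R1) each
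is within $1/10$ of at most one data string. For large $n$, at least $Kr/25$ data
strings of $\mu_w$ must therefore be moved by more than $1/10$. Every valid string has
weight at least $n/2$, so the zero string must be moved by at least $1/2$. Hence
\[
 \dist(\mu_w,\cP)\ge\frac14+\frac12\cdot\frac1{25}\cdot\frac1{10}=\frac14+\frac1{500}.
\]
A $(1/2000)$-estimator consequently distinguishes the two random inputs with advantage
at least $1/3-o(1)$.

\paragraph{The samples look alike.}
Suppose that at most $Kr/100$ samples are drawn. Each is either zero, or is determined
by a pair $(i,j)$ and the bit $w_i(j)$. The positions of the zero strings and the pairs
$(i,j)$ have the same law in both cases, independently of $w$. Each $i$ occurs at most
$r/200$ times in expectation. By the Chernoff bound, the probability that some $i$
occurs more than $r/20$ times is at most $K(e/10)^{r/20}=o(1)$.

Outside this event, the distinct bits of $w$ that are observed are uniform and
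independent in both cases. The two laws of the samples are thus at total variation
distance $o(1)$. The estimator must therefore draw more than $Kr/100=\Omega(Kn)$
samples.
\end{proof}

\end{document}
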